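\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm,enumitem,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\newcommand{\va}{\mathsf}
\newcommand{\m}{\mathbf}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vr}{\mathbb{V}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\s}{\boldsymbol{s}}
\newcommand{\lex}{\mathbin{\overrightarrow{\times}}}
\DeclareMathOperator{\sat}{sat}
\journal{-}

\begin{document}
\begin{frontmatter}

\title{Classifying the varieties of distributive $\ell$-pregroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the lattice of all varieties of distributive $\ell$-pregroups in terms of $\ell$-groups with one additional constant. The proper varieties correspond bijectively to compatible finite families of varieties of such $\ell$-groups. The correspondence translates axiomatizations in both directions, and it preserves and reflects finite axiomatizability and decidability. It rests on a structure theorem: every periodic $\ell$-pregroup embeds into a finite product of matrix algebras over $\ell$-groups that generates the same variety.

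As an application, we extend Holland's theorem on the largest proper variety of $\ell$-groups to every period. We also show that the constant is needed: for each $n>1$, continuum many varieties of $n$-periodic $\ell$-pregroups contain exactly the same $\ell$-groups.
\end{abstract}
\end{frontmatter}

\section{Introduction}

A \emph{lattice-ordered pregroup}, or \emph{$\ell$-pregroup}, is a monoid with a compatible lattice order in which every element $a$ has adjoints $a^\ell$ and $a^r$, meaning that
\[
a^\ell a\le 1\le aa^\ell\quad\text{and}\quad aa^r\le 1\le a^ra.
\]
These algebras form a variety of involutive residuated lattices \cite{GJKO}. It contains the variety $\va{LG}$ of $\ell$-groups, in which both adjoints are the inverse. The invertible elements of an $\ell$-pregroup $\m L$ form a subalgebra $\m L_g$, called the \emph{group skeleton}. The equation $x^{\ell^{2n}}\approx x$ defines the variety $\va{LP}_n$ of \emph{$n$-periodic} $\ell$-pregroups. Thus $\va{LP}_1=\va{LG}$, and by \cite{GJ} every $\va{LP}_n$ is contained in the variety $\va{DLP}$ of distributive $\ell$-pregroups. The basic member of $\va{LP}_n$ is the algebra $\m F_n(\ZZ)$ of order-preserving maps on $\ZZ$ that commute with the translation by $n$.

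Galatos and Gallardo obtained representation, generation and decidability results for $\va{DLP}$ and $\va{LP}_n$ \cite{GG1,GG2}. Galatos and Santschi then turned to the subvariety lattice. In \cite{GS} they axiomatized the \emph{small} varieties, the finite joins of varieties $\vr(\m F_n(\ZZ))$. They also identified the subvariety lattice of $\vr(\m F_n(\ZZ))$ with the lattice of downsets of divisors of $n$. In \cite{GS2} they proved that every proper subvariety of $\va{DLP}$ lies in some $\va{LP}_n$. The nontrivial proper subvarieties therefore split into intervals, one for each period $n$, running from a small variety up to $\va{LP}_n$. As is pointed out in \cite{GS2}, what remains is to understand these intervals and the relations between them. This is the problem that we address.

\medskip

Our description uses \emph{stepped $\ell$-groups}. These are $\ell$-groups with a constant $z$, subject to three equations that hold when $z$ is the successor map of a discrete chain. From a stepped $\ell$-group $\m K$ we build a $k$-periodic $\ell$-pregroup $\m M_k(\m K)$ of matrices over $\m K$; for example, $\m M_k(\ZZ)\cong\m F_k(\ZZ)$. To a variety $\V$ of $\ell$-pregroups we attach the \emph{coordinates}
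\[
\V_1=\V\cap\va{LG}\quad\text{and}\quad \V_k=\{\m K:\m M_k(\m K)\in\V\}\quad(k>1).
\]
The main result of the paper, Theorem~\ref{t:main}, says that a proper subvariety of $\va{DLP}$ is determined by its coordinates, and it specifies which families of varieties occur as coordinates. The conditions mention only $\ell$-groups and the adjunction of roots of $z$. We also prove the following.
\begin{enumerate}
\item Every $n$-periodic $\ell$-pregroup $\m L$ embeds into a product of an $\ell$-group and algebras $\m M_k(\m K_k)$, for $1<k\mid n$, all of which belong to $\vr(\m L)$. (Theorem~\ref{t:structure})
\item An explicit axiomatization of any subvariety of $\va{LP}_n$ can be written down from axiomatizations of its coordinates. The variety is finitely based, or decidable, exactly when its coordinates are. (Theorem~\ref{t:axioms})
\item Every proper subvariety of $\va{DLP}$ is the join of finitely many varieties $\va{LP}_d$ and a variety whose members have normal-valued skeletons. In particular, $\va{LP}_n$ has a largest proper subvariety. For $n=1$ this is Holland's theorem \cite{Ho76}. (Theorem~\ref{t:holland})
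\item For each $n>1$, the varieties of $n$-periodic $\ell$-pregroups encode all universal theories of discretely ordered groups. Continuum many of these varieties have the same $\ell$-groups. (Theorem~\ref{t:universal} and Corollary~\ref{c:heis})
\end{enumerate}
The classification is relative to the varieties of stepped $\ell$-groups, which we do not list. Some such restriction is unavoidable, since the varieties of $\ell$-groups are among the objects being classified. Item (4) shows that plain $\ell$-group varieties would not serve as coordinates.

The closest earlier structure theorem is \cite[Theorem~6.8]{GS}, on lexicographic products. It treats finitely generated algebras whose skeleton is totally ordered and abelian, whereas (1) has no hypothesis beyond periodicity. From \cite{GS} we also borrow the terms $\sigma,\gamma,\delta$ and the idea of aligning local components by means of atoms. Our matrices are modelled on the exponent matrices of ideals of hereditary orders \cite{Re}; see \cite{RY} for the arithmetic of such ideals. Recovering $\m K$ from $\m M_k(\m K)$ by an idempotent follows the pattern of Morita theory, in the form given to it for general algebras in \cite{McK}.

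In Section~\ref{s:mark} we recall the representation of periodic $\ell$-pregroups and show how terms operate on subsets of the underlying chain. Section~\ref{s:matrix} introduces stepped $\ell$-groups and matrices, and Section~\ref{s:structure} proves the structure theorem. In Section~\ref{s:main} we translate equations and obtain the classification. Sections~\ref{s:large} and~\ref{s:chains} contain the applications (3) and (4). The theorem of \cite{GS2} is used only to pass from periodic varieties to all proper subvarieties of $\va{DLP}$.

\section{Representations and markings}\label{s:mark}

In this section we fix the representation in which we compute. We then show that the elements between the identity and the successor map behave like sets.

For a nonempty chain $\m J$, let $\Omega_J=\m J\lex\ZZ$ be the lexicographic product; we write $\Omega$ when $\m J$ is understood. The sets $\{j\}\times\ZZ$ are the \emph{blocks} of $\Omega$. We put $(j,x)+i=(j,x+i)$ and $\s(\omega)=\omega+1$. As usual, $a^{[i]}$ abbreviates $a^{\ell^{2i}}$.

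\begin{proposition}[\cite{GG2}; see also {\cite[Sections 3 and 5]{GS}}]\label{p:rep}
The maps
\[
a(j,x)=(\widetilde a(j),\overline a_j(x)),\quad\text{where }\widetilde a\in\m{Aut}(\m J)\text{ and }\overline a_j\in\m F_n(\ZZ),
\]
form an $n$-periodic $\ell$-pregroup $\m F_n(\Omega_J)$ under composition, the pointwise order and
\[
a^\ell(\omega)=\min\{\alpha:\omega\le a(\alpha)\},\qquad a^r(\omega)=\max\{\alpha:a(\alpha)\le\omega\}.
\]
It satisfies $a^{[i]}=\s^ia\s^{-i}$. Every $n$-periodic $\ell$-pregroup embeds into $\m F_n(\Omega_J)$ for some chain $\m J$.
\end{proposition}

We call $\widetilde a$ the \emph{global component} and the $\overline a_j$ the \emph{local components} of $a$. The element $a$ is \emph{local} if $\widetilde a$ is the identity. The map $a\mapsto\widetilde a$ is a homomorphism. An element is invertible iff its local components are translations, so the skeleton of $\m F_n(\Omega)$ is $\m F_1(\Omega)=\m{Aut}(\Omega)$.

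When $n$ is fixed, we use the terms
\[
\sigma(x)=\bigwedge_{0\le i<n}x^{[i]},\qquad \gamma(x)=\bigvee_{0\le i<n}x^{[i]},\qquad \delta(x)=x^{\ell\ell\ell}x\vee1.
\]
Both $\sigma(a)$ and $\gamma(a)$ have global component $\widetilde a$. Their $j$th local components are the translations by the least and by the greatest value of $\overline a_j(x)-x$, respectively. In particular, $\sigma$ retracts every $n$-periodic $\ell$-pregroup onto its skeleton.

We give $\m F_n(\Omega)$ the topology of pointwise convergence, with $\Omega$ discrete.

\begin{lemma}\label{l:closure}
If $\m L\le\m F_n(\Omega)$, then the closure of $L$ is a subalgebra that satisfies the same equations as $\m L$.
\end{lemma}

\begin{proof}
The space is Hausdorff, so it suffices to see that the operations are continuous. This is clear for composition and the lattice operations. For the adjoints, note that $a^\ell(\omega)=\alpha$ iff $a(\alpha-1)<\omega\le a(\alpha)$, and $a^r(\omega)=\alpha$ iff $a(\alpha)\le\omega<a(\alpha+1)$.
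\end{proof}

For $T\subseteq\Omega$ with $T+n=T$, let $c_T$ be the map that sends $\omega$ to $\omega+1$ if $\omega\in T$ and fixes $\omega$ otherwise. The maps $c_T$ are exactly the elements of $\m F_n(\Omega)$ between $1$ and $\s$. We write $\sat(T)$ for the union of the blocks that meet $T$. For $\m L\le\m F_n(\Omega)$ we put $B(\m L)=\{T:c_T\in L\}$.

\begin{lemma}\label{l:sets}
Let $c_T,c_U,a\in F_n(\Omega)$ and $g\in\mathrm{Aut}(\Omega)$.
\begin{enumerate}
\item $c_T\vee c_U=c_{T\cup U}$, $c_T\wedge c_U=c_{T\cap U}$, $c_T^{[i]}=c_{T+i}$, $\gamma(c_T)=c_{\sat(T)}$ and $gc_Tg^{-1}=c_{g[T]}$.
\item $c_U^r$ subtracts $1$ on $U$ and fixes all other points. Hence $\gamma(c_T)c_U^r\vee1=c_{\sat(T)\setminus U}$.
\item $\delta(a)=c_{D(a)}$, where $D(a)=\{\omega:a(\omega)>a(\omega-1)+1\}$. This set meets the $j$th block iff $\overline a_j$ is not a translation.
\end{enumerate}
Consequently, $B(\m L)$ is closed under $\cup$, $\cap$, $\setminus$, $\sat$ and shifts.
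\end{lemma}

\begin{proof}
Parts (1) and (2) follow directly from Proposition~\ref{p:rep}. For (3), we have $a^{\ell\ell\ell}a(\omega)=a^\ell(a(\omega)-1)+1$. Here $a^\ell(a(\omega)-1)\le\omega$, and the inequality is strict iff $a(\omega)-1\le a(\omega-1)$. This gives the formula for $\delta(a)$. Any $n$ consecutive increments of $\overline a_j$ add up to $n$, so if none exceeds $1$, then all are equal to $1$. For the last claim, note that $T\setminus U=T\cap(\sat(T)\setminus U)$.
\end{proof}

For $k>1$, a \emph{$k$-marking} is a subset of $\Omega$ whose trace on each block is either empty or a coset of $k\ZZ$. The next lemma shows that $k$-markings are produced by a single term.

\begin{lemma}\label{l:mu}
For $1<k\mid n$, let
\[
\beta(y)=\bigwedge_{0\le i<n/k}\delta(y)^{[ik]},\qquad
\mu_k(y)=\beta(y)\wedge\bigwedge_{0<i<k}\big(\gamma(\beta(y))\beta(y)^r\vee1\big)^{[i]}.
\]
For every $a\in F_n(\Omega)$ there is a $k$-marking $T$ with $\mu_k(a)=c_T$. If $a=c_U$, then $T$ coincides with $U$ on every block on which $U$ is a coset of $k\ZZ$.
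\end{lemma}

\begin{proof}
By Lemma~\ref{l:sets}, $\beta(a)=c_E$, where $E=\bigcap_i(D(a)+ik)$ satisfies $E+k=E$. Also $\mu_k(a)=c_T$ with $T=E\setminus\bigcup_{0<i<k}(E+i)$. On a block where $E$ is a single coset of $k\ZZ$, the set $T$ equals $E$; on all other blocks it is empty. Finally, $D(c_U)=U\setminus(U+1)$. So on a block where $U$ is a coset of $k\ZZ$, the sets $U$, $D(c_U)$, $E$ and $T$ all agree.
\end{proof}

\section{Stepped $\ell$-groups and matrices}\label{s:matrix}

In this section we define the two constructions that enter the main theorem: forming matrices and adjoining roots.

\subsection{Stepped $\ell$-groups}

A \emph{stepped $\ell$-group} is an $\ell$-group with a constant $z$ that satisfies
\[
1\le z,\qquad xz\approx zx,\qquad 1\le x\vee x^{-1}z^{-1}.
\]
We denote this variety by $\va{SG}$. A stepped $\ell$-group is \emph{degenerate} if $z=1$. Every $\ell$-group becomes a degenerate stepped $\ell$-group in this way, and we regard $\va{LG}$ as the subvariety of $\va{SG}$ defined by $z\approx1$.

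The algebra $(\m{Aut}(\Omega_J),\s)$ is also stepped. Indeed, $\s$ is central, and $g(\omega)<\omega$ implies $g(\omega)\le\omega-1$, that is, $\omega\le g^{-1}\s^{-1}(\omega)$. Subalgebras of algebras of this form are called \emph{concrete}.

\begin{lemma}\label{l:subdirect}
Every stepped $\ell$-group is a subdirect product of degenerate and concrete ones.
\end{lemma}

\begin{proof}
By \cite{Ho63}, every $\ell$-group is a subdirect product of transitive $\ell$-groups of automorphisms of chains. Consider one such factor. Since $z$ is central, it is either the identity or has no fixed point. In the second case $z^{-1}(\omega)<\omega$ for all $\omega$. If $\alpha<\omega$, write $\alpha=g(\omega)$. The third equation gives $\omega\le g^{-1}z^{-1}(\omega)$, so $\alpha\le z^{-1}(\omega)$. Thus $z$ sends each point to its upper cover. The chain is therefore isomorphic to some $\Omega_J$, with $z$ acting as $\s$.
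\end{proof}

\subsection{Matrices}

Let $\m K\in\va{SG}$ and $k\ge1$. The algebra $\m M_k(\m K)$ consists of the matrices $(a_{pq})_{p,q\in\ZZ}$ over $K$ with
\begin{equation}\label{e:M}
a_{p+1,q}\le a_{pq}\le a_{p,q+1},\qquad a_{p+k,q}=z^{-1}a_{pq},\qquad a_{p,q+k}=za_{pq}.
\end{equation}
Such a matrix is determined by its $k^2$ entries with $0\le p,q<k$. The lattice operations are computed entrywise, and
\begin{align*}
(ab)_{pq}&=\bigvee_{0\le i<k}a_{pi}b_{iq}, & 1_{pq}&=z^{\lfloor(q-p)/k\rfloor},\\
(a^\ell)_{pq}&=(za_{q,p-1})^{-1}, & (a^r)_{pq}&=(za_{q+1,p})^{-1}.
\end{align*}
If $\m K$ is degenerate, then all entries of a matrix are equal, and $\m M_k(\m K)$ is the $\ell$-group $\m K$. To treat the concrete case, define maps on $\Omega$ by $\iota(j,x)=(j,kx)$ and $\pi(j,x)=(j,\lfloor x/k\rfloor)$. The \emph{$k$-entries} of $a\in F_k(\Omega)$ are the maps
\[
a_{pq}(\omega)=\pi\big(a(\iota\omega+q)-p\big).
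\]
They are characterized by
\begin{equation}\label{e:entry}
\alpha\le a_{pq}(\omega)\iff\iota\alpha+p\le a(\iota\omega+q).
\end{equation}

\begin{proposition}\label{p:matrix}
The map $a\mapsto(a_{pq})$ is an isomorphism from $\m F_k(\Omega)$ onto $\m M_k(\m{Aut}(\Omega),\s)$.
\end{proposition}

\begin{proof}
The map $a_{pq}$ has global component $\widetilde a$, and its $j$th local component is the translation by $\lfloor(\overline a_j(q)-p)/k\rfloor$. So the entries are automorphisms that satisfy \eqref{e:M}. By \eqref{e:entry}, they determine $a$.

Conversely, take a matrix that satisfies \eqref{e:M}. Each entry lies between $\s^{-i}a_{00}$ and $\s^ia_{00}$ for some $i$, so all entries have the same global component. Fix $j$, and let the $j$th local component of the $(p,q)$-entry be the translation by $m_{pq}$. Put $\overline a_j(q)=\max\{p:m_{pq}\ge0\}$. By \eqref{e:M}, $\overline a_j\in F_k(\ZZ)$. Moreover, $m_{pq}\ge i$ iff $m_{p+ik,q}\ge0$ iff $p+ik\le\overline a_j(q)$. Hence $m_{pq}=\lfloor(\overline a_j(q)-p)/k\rfloor$, and the map is onto.

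The identity and the lattice operations are clearly preserved. For products, \eqref{e:entry} gives $\iota b_{iq}(\omega)+i\le b(\iota\omega+q)$ for all $i$, with equality for one $i$ with $0\le i<k$. Applying $a$, subtracting $p$ and applying $\pi$, we get $a_{pi}b_{iq}(\omega)\le(ab)_{pq}(\omega)$, with equality for that $i$. For the adjoints, \eqref{e:entry} gives
\begin{align*}
\alpha\le(a^r)_{pq}(\omega)&\iff a(\iota\alpha+p)<\iota\omega+q+1\iff a_{q+1,p}(\alpha)<\omega,\\
\alpha\le(a^\ell)_{pq}(\omega)&\iff a(\iota\alpha+p-1)<\iota\omega+q\iff a_{q,p-1}(\alpha)<\omega.
\end{align*}
The required formulas follow, since $g(\alpha)<\omega$ iff $\alpha\le(\s g)^{-1}(\omega)$ for every automorphism $g$.
\end{proof}

For concrete $\m K$ we identify $\m M_k(\m K)$ with the subalgebra of $\m F_k(\Omega)$ consisting of the maps whose $k$-entries lie in $K$. It contains every local map whose local components are all equal, since the entries of such a map are powers of $z$.

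For $g\in\mathrm{Aut}(\Omega)$, let $\widehat g$ be the unique automorphism with $\widehat g\iota=\iota g$. It is obtained by multiplying the local translations of $g$ by $k$. The map $g\mapsto\widehat g$ is an embedding of $\ell$-groups with $\widehat{\s}=\s^k$. The entries of $\widehat g$ are $gz^{\lfloor(q-p)/k\rfloor}$, so $\widehat g\in M_k(\m K)$ iff $g\in K$.

\begin{example}
For the stepped $\ell$-group $\ZZ$, with its positive generator as $z$, we get $\m M_k(\ZZ)\cong\m F_k(\ZZ)$. If $\m H$ is a totally ordered group, then all entries of a matrix over $\m H\lex\ZZ$ have the same first coordinate. Hence $\m M_k(\m H\lex\ZZ)\cong\m H\lex\m F_k(\ZZ)$. For abelian $\m H$, these are the algebras that appear in \cite[Theorem~6.8]{GS}.
\end{example}

\begin{lemma}\label{l:functor}
\begin{enumerate}
\item $\m M_k(\m K)\in\va{LP}_k$ for all $\m K\in\va{SG}$, and $\m M_k$ preserves products and embeddings.
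\item From an $\ell$-pregroup equation $\varepsilon$ one can compute a finite set $\varepsilon_k$ of equations such that $\m M_k(\m K)\models\varepsilon$ iff $\m K\models\varepsilon_k$, for all $\m K\in\va{SG}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The universe is defined by equations and the operations by terms, so products and embeddings are preserved. That $\m M_k(\m K)$ is closed under the operations and belongs to $\va{LP}_k$ now follows from Lemma~\ref{l:subdirect} and Proposition~\ref{p:matrix}.

(2) Given arbitrary $b_{pq}\in K$ for $0\le p,q<k$, extend them to all indices by the two equalities in \eqref{e:M}, and put
\[
\rho(b)_{pq}=\bigvee_{0\le u,v<k}b_{p+u,q-v}.
\]
Since $z\ge1$, the matrix $\rho(b)$ satisfies \eqref{e:M}. If $b$ already satisfies \eqref{e:M}, then $\rho(b)=b$. So we obtain $\varepsilon_k$ by replacing each variable of $\varepsilon$ with $\rho$ of $k^2$ new variables and equating the $k^2$ entries of the two sides.
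\end{proof}

\subsection{Roots}

For $\m K\in\va{SG}$ and $m\ge1$, let $\m R_m(\m K)$ be the skeleton of $\m M_m(\m K)$, with the matrix $(z^{\lfloor(q-p+1)/m\rfloor})$ as its constant. Since $(a^{\ell\ell})_{pq}=a_{p-1,q-1}$, it consists of the matrices that are constant along diagonals.

If $\m K$ is degenerate or $m=1$, then $\m R_m(\m K)\cong\m K$. If $\m K$ is concrete, then $\m R_m(\m K)$ is the concrete algebra $M_m(\m K)\cap\mathrm{Aut}(\Omega)$ with constant $\s$. It contains a copy of the $\ell$-group $\m K$ in which $z$ has become $\s^m$, so $\m R_m$ adjoins an $m$th root of $z$. As $\m R_m$ preserves products and embeddings, Lemma~\ref{l:subdirect} shows that $\m R_m(\m K)\in\va{SG}$ for every $\m K$.

\begin{lemma}\label{l:roots}
If $\m K$ is concrete, then $M_k(\m R_m(\m K))=M_{km}(\m K)\cap F_k(\Omega)$.
\end{lemma}

\begin{proof}
With the obvious subscripts, $\iota_{km}=\iota_k\iota_m$ and $\pi_{km}=\pi_m\pi_k$. Let $a\in F_k(\Omega)$. It follows that the $km$-entry of $a$ with index $(kp'+p,kq'+q)$ is the $m$-entry with index $(p',q')$ of the $k$-entry $a_{pq}$. Hence all $km$-entries of $a$ lie in $K$ iff all its $k$-entries lie in $R_m(\m K)$.
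\end{proof}

\section{Decomposing periodic $\ell$-pregroups}\label{s:structure}

We first show that a single element suffices to recognize a matrix algebra. We then split an arbitrary periodic $\ell$-pregroup into parts of constant local period, and find such an element in the closure of each part.

\begin{lemma}\label{l:recognize}
Let $k>1$ and $\m A\le\m F_k(\Omega_J)$. If $J\times k\ZZ\in B(\m A)$, then $\m A=\m M_k(\m K)$ for a concrete $\m K$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:sets}, $A$ contains $\s$ and $c_U$, where $U$ is the complement of $J\times k\ZZ$. So it contains $e:=(c_U^r)^{k-1}=\iota\pi$, the map that rounds down to a multiple of $k$. The set $K=\{g\in\mathrm{Aut}(\Omega):\widehat g\in A\}$ is an $\ell$-subgroup containing $\s$, so it is a concrete stepped $\ell$-group.

For $a\in A$ we have $e\s^{-p}a\s^qe=\iota a_{pq}\pi=\widehat{a_{pq}}\,e$. Since $\gamma(e)=1$, applying $\gamma$ gives $\widehat{a_{pq}}\in A$. Thus $A\subseteq M_k(\m K)$.

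For the converse it is enough to show that every $a\in F_k(\Omega)$ satisfies
\[
a=\bigvee_{0\le p,q<k}\s^p\,\widehat{a_{pq}}\,e\,\s^{-q}.
\]
Fix a point $\alpha$ and indices $p,q$, and write $e(\alpha-q)=\iota\omega$. The value of the $(p,q)$-joinand at $\alpha$ is
\[
\iota a_{pq}(\omega)+p\le a(\iota\omega+q)\le a(\alpha).
\]
Both inequalities are equalities when $q$ and $p$ are the residues modulo $k$ of the second coordinates of $\alpha$ and $a(\alpha)$, respectively.
\end{proof}

\begin{lemma}\label{l:periods}
For $\m L\le\m F_n(\Omega_J)$ there are divisors $k_j$ of $n$, for $j\in J$, with the following properties.
\begin{enumerate}
\item If $k_j>1$, then some member of $B(\m L)$ meets the $j$th block in a coset of $k_j\ZZ$.
\item $\overline a_j\in F_{k_j}(\ZZ)$ for all $a\in L$.
\item $k_{\widetilde a(j)}=k_j$ for all $a\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B_j$ be the set of traces of members of $B(\m L)$ on the $j$th block, viewed as subsets of $\ZZ$. If $B_j=\{\emptyset\}$, put $k_j=1$. Otherwise, by Lemma~\ref{l:sets}, $B_j$ is a translation-invariant Boolean algebra of unions of cosets of $n\ZZ$. Its atoms form a translation-invariant partition of $\ZZ$, so they are the cosets of $k_j\ZZ$ for some $k_j\mid n$. This gives (1).

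For (2), we may assume that $\overline a_j$ is not a translation. Then $u=\gamma(\delta(a))$ is an invertible element between $1$ and $\s$ that agrees with $\s$ on the $j$th block. The element $f=\sigma(a)^{-1}a$ is local, and $\overline f_j$ differs from $\overline a_j$ by a translation. For each $i\in\ZZ$, the element $(u^{-i}f\vee1)\wedge u$ of $L$ lies between $1$ and $\s$. The corresponding member of $B(\m L)$ has trace $\{x:\overline f_j(x)-x>i\}$ on the $j$th block. All these sets are unions of cosets of $k_j\ZZ$. So $\overline f_j$, and hence $\overline a_j$, belongs to $F_{k_j}(\ZZ)$.

For (3), the element $g=\sigma(a)$ maps the $j$th block onto the $\widetilde a(j)$th block by a translation. By Lemma~\ref{l:sets}(1), both $g$ and $g^{-1}$ preserve $B(\m L)$. Hence $B_{\widetilde a(j)}=B_j$.
\end{proof}

\begin{theorem}\label{t:structure}
Every $n$-periodic $\ell$-pregroup $\m L$ embeds into a product
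\[
\m G\times\prod_{1<k\mid n}\m M_k(\m K_k),
\]
where $\m G$ is an $\ell$-group, each $\m K_k$ is a concrete or trivial stepped $\ell$-group, and all factors belong to $\vr(\m L)$.
\end{theorem}

\begin{proof}
Let $\m L\le\m F_n(\Omega_J)$ and put $J_k=\{j:k_j=k\}$. By Lemma~\ref{l:periods}, each nonempty $\Omega_{J_k}$ is invariant under $\m L$, and restriction to it is a homomorphism onto a subalgebra $\m L_k$ of $\m F_k(\Omega_{J_k})$. If $J_k$ is empty, let $\m L_k$ be trivial. Then $\m L$ is a subdirect product of the $\m L_k$, and $\m G:=\m L_1$ is an $\ell$-group.

Fix $k>1$ with $J_k\ne\emptyset$, and let $\m A$ be the closure of $\m L_k$ in $\m F_k(\Omega_{J_k})$. By Lemma~\ref{l:closure}, $\m A\in\vr(\m L)$. By Lemmas~\ref{l:periods}(1) and~\ref{l:mu}, every block of $\Omega_{J_k}$ is met by some $k$-marking in $B(\m A)$. If $T$ and $U$ are $k$-markings in $B(\m A)$, then so is $T\cup(U\setminus\sat(T))$, and it meets every block met by $T$ or $U$. Hence any finitely many blocks are all met by a single $k$-marking in $B(\m A)$.

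A $k$-marking is a choice of one of $k+1$ traces for each block. So the $k$-markings form a compact space, on which $T\mapsto c_T$ is continuous. Since $A$ is closed, compactness yields a $k$-marking in $B(\m A)$ that meets every block. After conjugating $\m A$ by a local automorphism of $\Omega_{J_k}$, we may assume that this marking is $J_k\times k\ZZ$. By Lemma~\ref{l:recognize}, $\m A\cong\m M_k(\m K_k)$ for a concrete $\m K_k$.
\end{proof}

We close the section by answering the question in \cite[Remark~2.23]{GS}. The result is not needed later.

\begin{proposition}
Every periodic $\ell$-pregroup has the same congruence lattice as its skeleton, up to isomorphism.
\end{proposition}

\begin{proof}
Congruences of $\m L$ correspond to convex subalgebras that are normal, that is, closed under the maps $b\mapsto aba^\ell\wedge1$. Intersection with $L_g$ is an isomorphism between the lattices of convex subalgebras of $\m L$ and of $\m L_g$. It preserves normality, and its inverse is convex closure \cite[Theorem~2.13, Lemmas~2.17 and~2.18]{GS}. It remains to show that convex closure preserves normality. For this it suffices to prove, in $\m F_n(\Omega)$, that
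\[
\sigma(a)g^n\sigma(a)^{-1}\le aga^\ell\quad\text{for all $a$ and all invertible $g\le1$.}
\]
Equivalently, $g^n\le fgf^\ell$ for $f=\sigma(a)^{-1}a$. The element $f$ is local and has a fixed point in each block, and $1\le f\le\s^{n-1}$. If $g(\omega)=\omega$, then $g$ fixes the block of $\omega$ pointwise, so $fgf^\ell(\omega)=ff^\ell(\omega)\ge\omega$. Otherwise $g^{n-1}(\omega)\le\omega-(n-1)\le f^\ell(\omega)$, so $g^n(\omega)\le gf^\ell(\omega)\le fgf^\ell(\omega)$.
\end{proof}

\section{Axiomatization and the subvariety lattice}\label{s:main}

Theorem~\ref{t:structure} shows that a periodic variety is determined by its coordinates. To find out which coordinates occur, we need $\ell$-pregroup equations that express properties of $\m K$ inside $\m M_k(\m K)$. The difficulty is that the language of $\ell$-pregroups has no constant for $z$ or for a marking.

\subsection{Translating equations}

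An equation of stepped $\ell$-groups is \emph{basic} if it has the form
\[
t:\quad 1\le w_1\vee\dots\vee w_h,
\]
where the $w_i$ are words in the letters $x_1^{\pm1},\dots,x_m^{\pm1},z^{\pm1}$. By the distributive laws of $\ell$-groups, every equation is effectively equivalent to finitely many basic ones. Let $P(t)$ be the set of final segments of the $w_i$, including the empty word and the $w_i$ themselves.

Fix $n$. We define an $\ell$-pregroup equation $t^{(k)}$ for each $k\mid n$, writing inverses as ${}^\ell$. The equation $t^{(1)}$ is obtained from $t$ by replacing each $x_i$ with $\sigma(x_i)$ and $z$ with $1$. Thus an $n$-periodic $\ell$-pregroup satisfies $t^{(1)}$ iff its skeleton, viewed as a degenerate algebra, satisfies $t$.

For $k>1$, take a new variable $y$. Let $w^*$ be the result of replacing each $x_i$ with $\sigma(x_i)$ and $z$ with $\gamma(\mu_k(y))^k$ in the word $w$. We put
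\[
t^{(k)}:\quad 1\le\bigvee_{i=1}^hw_i^*\ \vee\bigvee_{v\in P(t)}(v^*)^\ell\,\mu_k(y)^r\,v^*.
\]
Consider an assignment in $\m F_n(\Omega)$, and let $\mu_k(y)=c_T$. All the $v^*$ are invertible. So, by Lemma~\ref{l:sets}(2), $t^{(k)}$ fails under this assignment iff there is a point $\omega$ with
\begin{equation}\label{e:fail}
w_i^*(\omega)<\omega\ \text{ for all }i,\qquad v^*(\omega)\in T\ \text{ for all }v\in P(t).
\end{equation}

\begin{lemma}\label{l:translate}
Let $k>1$ and $d$ be divisors of $n$, let $t$ be basic, and let $\m K$ be concrete.
\begin{enumerate}
\item If $k\nmid d$, then $\va{LP}_d\models t^{(k)}$.
\item If $k\mid d$, then $\m M_d(\m K)\models t^{(k)}$ iff $\m R_{d/k}(\m K)\models t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For an assignment in $\m F_d(\Omega)$, the $k$-marking $T$ satisfies $T+d=T$. Since $k\nmid d$, it is empty, and \eqref{e:fail} is impossible.

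(2) Put $\m A=\m M_d(\m K)$, $\m K'=\m R_{d/k}(\m K)$ and $c=c_{J\times k\ZZ}$. We take $\iota$, $\pi$, entries and $g\mapsto\widehat g$ with respect to $k$. By Lemma~\ref{l:roots}, $M_k(\m K')=A\cap F_k(\Omega)$. In particular, $A$ contains $c$, and it contains $\widehat g$ for every $g\in K'$.

Suppose that $t$ fails in $\m K'$ for $g_1,\dots,g_m$ at the point $\alpha$. Assign $c$ to $y$ and $\widehat{g_i}$ to $x_i$. Then $\mu_k(y)=c$ and $\gamma(c)^k=\widehat{\s}$. So $v^*(\iota\alpha)=\iota\big(v(g_1,\dots,g_m)(\alpha)\big)$ for every word $v$, and \eqref{e:fail} holds at $\iota\alpha$.

Conversely, suppose that \eqref{e:fail} holds for an assignment in $\m A$ at the point $\omega$. The element
\[
u=\prod_{0<i<k}\gamma(c_T\wedge c^{[i]})^{-i}
\]
of $A$ is local and invertible. It translates by $-i$ each block on which $T$ is $i+k\ZZ$, for $0\le i<k$. Conjugation by $u$ is an automorphism of $\m A$. By conjugating the assignment and replacing $\omega$ with $u(\omega)$, we may therefore assume that $T\subseteq J\times k\ZZ$.

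Let $f_i$ be the value of $\sigma(x_i)$. It is invertible, so it lies in $M_k(\m K')$, and $g_i:=(f_i)_{00}$ lies in $K'$. If $\alpha$ and $f_i(\alpha)$ both belong to $T$, then
\[
\widehat{g_i}(\alpha)=\iota\pi f_i(\alpha)=f_i(\alpha).
\]
It follows that $\widehat{g_i}^{-1}(\alpha)=f_i^{-1}(\alpha)$ whenever $\alpha$ and $f_i^{-1}(\alpha)$ both belong to $T$. Moreover, $\gamma(c_T)^{\pm k}$ agrees with $\widehat{\s}^{\pm1}$ on $T$. Write $\omega=\iota\omega'$. By \eqref{e:fail} and induction on the length of $v$,
\[
v^*(\omega)=\iota\big(v(g_1,\dots,g_m)(\omega')\big)\quad\text{for all }v\in P(t).
\]
Hence $w_i(g_1,\dots,g_m)(\omega')<\omega'$ for all $i$, and $t$ fails in $\m K'$.
\end{proof}

\subsection{The classification}

By Lemma~\ref{l:functor}(2), the coordinates $\V_k$ of a variety $\V$ of $\ell$-pregroups are subvarieties of $\va{SG}$. We call a family $(\W_k)_{k\ge1}$ of subvarieties of $\va{SG}$ \emph{$n$-admissible} if it satisfies the following conditions.
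\begin{enumerate}[label=\textup{(A\arabic*)}]
\item $\W_k\cap\va{LG}=\W_1$ for all $k$.
\item If $k>1$ and $\m K\in\W_k$, then the $\ell$-group reduct of $\m R_k(\m K)$ belongs to $\W_1$, and $\m R_{k/d}(\m K)\in\W_d$ whenever $1<d\mid k$.
\item $\W_k=\W_1$ whenever $k\nmid n$.
\end{enumerate}
A family is \emph{admissible} if it is $n$-admissible for some $n$. Families are ordered by componentwise inclusion.

\begin{lemma}\label{l:coordinates}
If $\V$ is a subvariety of $\va{LP}_n$, then $(\V_k)$ is $n$-admissible. Moreover, $\V$ is generated by $\V_1$ together with the algebras $\m M_k(\m K)$, where $1<k\mid n$ and $\m K\in\V_k$ is concrete.
\end{lemma}

\begin{proof}
The second claim follows from Theorem~\ref{t:structure}. Condition (A1) holds because $\m M_k(\m K)\cong\m K$ for degenerate $\m K$. By Lemma~\ref{l:subdirect}, and since $\m M_d$ and $\m R_m$ preserve products and embeddings, it suffices to check (A2) for degenerate and for concrete $\m K$. The first case follows from (A1). In the second case, the reduct of $\m R_k(\m K)$ is a subalgebra of $\m M_k(\m K)$, and so is $\m M_d(\m R_{k/d}(\m K))$, by Lemma~\ref{l:roots}. Finally, if $\m K$ is concrete, then $\m M_k(\m K)$ contains a copy of $\m F_k(\ZZ)$, which is $n$-periodic only if $k\mid n$. So for $k\nmid n$ the variety $\V_k$ has no concrete members, and Lemma~\ref{l:subdirect} gives (A3).
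\end{proof}

\begin{lemma}\label{l:realize}
Let $(\W_k)$ be $n$-admissible, and let $\V$ be generated by the algebras $\m M_k(\m K)$ with $k\ge1$ and $\m K\in\W_k$. Then $\V\subseteq\va{LP}_n$, and for $k\mid n$ and basic $t$ the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\W_k\models t$;
\item $\V\models t^{(1)}$ and $\V\models t^{(k)}$;
\item $\V_k\models t$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:subdirect}, (A1) and (A3), $\V$ is generated by $\W_1$ and the algebras $\m M_d(\m K)$ with $1<d\mid n$ and $\m K\in\W_d$ concrete. In particular, $\V\subseteq\va{LP}_n$.

(a)$\Rightarrow$(b) By (A2), the skeletons of these generators lie in $\W_1\subseteq\W_k$, so the generators satisfy $t^{(1)}$. Now let $k>1$. By Lemma~\ref{l:translate}(1), $t^{(k)}$ holds in $\W_1$, and it holds in $\m M_d(\m K)$ when $k\nmid d$. When $k\mid d$, we have $\m R_{d/k}(\m K)\in\W_k$ by (A2), and Lemma~\ref{l:translate}(2) applies.

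(b)$\Rightarrow$(c) The degenerate members of $\V_k$ satisfy $t$ because $\V\models t^{(1)}$. If $k>1$, the concrete members satisfy $t$ by Lemma~\ref{l:translate}(2) with $d=k$. Now apply Lemma~\ref{l:subdirect}.

(c)$\Rightarrow$(a) By the definition of $\V$, we have $\W_k\subseteq\V_k$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{t:main}
The map $\V\mapsto(\V_k)_{k\ge1}$ is an isomorphism from the lattice of proper subvarieties of $\va{DLP}$ onto the lattice of admissible families. Its inverse is
\[
(\W_k)_{k\ge1}\mapsto\vr\big(\{\m M_k(\m K):k\ge1,\ \m K\in\W_k\}\big).
\]
The subvarieties of $\va{LP}_n$ correspond to the $n$-admissible families.
\end{theorem}

\begin{proof}
Both maps preserve order. By Lemma~\ref{l:coordinates}, a subvariety of $\va{LP}_n$ has an $n$-admissible family of coordinates and is recovered from it by the second map.

Conversely, let $(\W_k)$ be $n$-admissible and let $\V$ be its image. By Lemma~\ref{l:realize}, $\V\subseteq\va{LP}_n$ and $\V_k=\W_k$ for $k\mid n$. For $k\nmid n$, condition (A3) for both families gives $\V_k=\V_1=\W_1=\W_k$. So the maps are mutually inverse between the subvarieties of $\va{LP}_n$ and the $n$-admissible families.

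Finally, each $\va{LP}_n$ is a proper subvariety of $\va{DLP}$, and by \cite{GS2} every proper subvariety is contained in some $\va{LP}_n$.
\end{proof}

\begin{theorem}\label{t:axioms}
Let $\V$ be a subvariety of $\va{LP}_n$.
\begin{enumerate}
\item Suppose that $\Sigma_1$ axiomatizes $\V_1$ relative to $\va{LG}$, and that $\Sigma_k$ axiomatizes $\V_k$ relative to $\va{SG}$ for $1<k\mid n$, all equations being basic. Then $\{t^{(k)}:k\mid n,\ t\in\Sigma_k\}$ axiomatizes $\V$ relative to $\va{LP}_n$.
\item $\V$ is finitely based iff $\V_k$ is finitely based for every $k\mid n$.
\item The equational theory of $\V$ is Turing equivalent to the disjoint union of the equational theories of the $\V_k$, for $k\mid n$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\V'$ be the subvariety of $\va{LP}_n$ defined by these equations. By Lemmas~\ref{l:coordinates} and~\ref{l:realize}, $\V\subseteq\V'$. Clearly $\V'_1\subseteq\V_1$. If $1<k\mid n$ and $\m K\in\V'_k$ is concrete, then $\m K\models\Sigma_k$ by Lemma~\ref{l:translate}(2), so $\m M_k(\m K)\in\V$. By Lemma~\ref{l:coordinates}, $\V'\subseteq\V$.

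(2) One direction follows from (1). For the other, a finite basis of $\V$ yields one of $\V_1=\V\cap\va{LG}$, and it yields one of $\V_k$, for $k>1$, by Lemma~\ref{l:functor}(2).

(3) By Lemmas~\ref{l:coordinates} and~\ref{l:functor}(2), $\V\models\varepsilon$ iff $\V_k\models\varepsilon_k$ for all $k\mid n$. The reduction in the other direction is given by Lemma~\ref{l:realize}.
\end{proof}

The classification shows that the part of the lattice that is new at period $n$ does not depend on $n$.

\begin{corollary}
For every $n>1$, the interval $[\bigvee_{d\mid n,\,d<n}\va{LP}_d,\ \va{LP}_n]$ is isomorphic to the interval $[\va{LG},\va{SG}]$, via $\V\mapsto\V_n$. In particular, the intervals $[\va{LG},\va{LP}_p]$, for $p$ prime, are all isomorphic.
\end{corollary}

\begin{proof}
By Propositions~\ref{p:rep} and~\ref{p:matrix}, for $d>1$ we have $\va{LP}_d\subseteq\V$ iff $\V_d=\va{SG}$. So the interval corresponds to the $n$-admissible families with $\W_1=\va{LG}$ and $\W_d=\va{SG}$ for all $d\mid n$ with $1<d<n$. For such families, the only remaining condition on $\W_n$ is that it contain $\va{LG}$.
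\end{proof}

\section{Large varieties}\label{s:large}

In this section we determine the top of the subvariety lattice of $\va{LP}_n$. Let $\va{NV}$ be the variety of normal-valued $\ell$-groups. We use two classical facts. First, $\va{NV}$ is the largest proper subvariety of $\va{LG}$ \cite{Ho76}. Second, $\va{NV}$ is closed under extensions: if a convex normal $\ell$-subgroup and the quotient by it are normal-valued, then so is the whole $\ell$-group \cite{GHM}.

Let $\va{NV}_n$ be the class of $n$-periodic $\ell$-pregroups with a normal-valued skeleton. It is the variety defined by the equations $t^{(1)}$, for basic $t$ valid in $\va{NV}$.

For concrete $\m K\le(\m{Aut}(\Omega_J),\s)$, let $\widetilde{\m K}\le\m{Aut}(\m J)$ be its $\ell$-group of global components. The second step of the next proof adapts the usual argument for multiple transitivity of $\ell$-permutation groups; see \cite{Gl}.

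\begin{lemma}\label{l:generic}
If $\m K$ is concrete and $\widetilde{\m K}\notin\va{NV}$, then $\vr(\m K)=\va{SG}$.
\end{lemma}

\begin{proof}
The degenerate algebra $\widetilde{\m K}$ is a homomorphic image of $\m K$, and it generates $\va{LG}$. By Lemma~\ref{l:subdirect}, it is thus enough to show that a basic equation $t$ that fails in some $(\m{Aut}(\Omega_I),\s)$ also fails in $\m K$. Let $t$ fail for $f_1,\dots,f_m$ at $\omega$. Let $i_1<\dots<i_N$ index the blocks that contain the points $v(f_1,\dots,f_m)(\omega)$, for $v\in P(t)$, and let $X$ be the union of these blocks. For points of $\Omega_J$, we write $\alpha\ll\beta$ if $\alpha$ lies in a lower block than $\beta$.

\underline{Step 1.} There are $\alpha\in\Omega_J$ and $a_1,\dots,a_N\in K$ such that the points $\alpha_p=a_p(\alpha)$ satisfy $\alpha_1\ll\dots\ll\alpha_N$ and have the following property. Whenever $(p-q)(p'-q')>0$, there is an element $b=b_{pqp'q'}$ of $K$ with
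\[
b(\alpha_p)\gg\alpha_{p'}\quad\text{and}\quad b(\alpha_q)\ll\alpha_{q'}.
\]

Indeed, regard the $a_p$ and the $b_{pqp'q'}$ as variables. We are asking for finitely many strict inequalities between the values of group words at one point of $\m J$. This system has a solution in $\m{Aut}(\mathbb Q)$ at the point $0$, with $a_p(0)=p$. Each inequality can be written as $w(0)<0$ for a group word $w$, so the equation $1\le\bigvee w$, with the join taken over these words, fails in $\va{LG}$. Hence it fails in $\widetilde{\m K}$ at some $j\in J$. Lifting the elements to $K$ and taking $\alpha=(j,0)$ completes the step.

Define $\varphi\colon X\to\Omega_J$ by $\varphi(i_p,x)=\alpha_p+x$. This is an order embedding that commutes with $\s$.

\underline{Step 2.} For each $f\in\mathrm{Aut}(\Omega_I)$ there is $g\in K$ such that $g\varphi(\xi)=\varphi f(\xi)$ whenever $\xi$ and $f(\xi)$ both lie in $X$.

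Let $E$ be the set of all $p$ with $f(i_p,0)\in X$. We may assume that $E$ is nonempty. For $p\in E$, write $f(i_p,0)=(i_{p'},m_p)$. The map $p\mapsto p'$ is strictly increasing, so we can define
\[
g=\bigvee_{p\in E}\Big(z^{m_p}a_{p'}a_p^{-1}\wedge\bigwedge_{q\in E\setminus\{p\}}b_{pqp'q'}\Big).
\]
At $\alpha_p$, the joinand with index $p$ has the value $\alpha_{p'}+m_p$, because the $b_{pqp'q'}$ send $\alpha_p$ to higher blocks. A joinand with index $q\ne p$ has value at most $b_{qpq'p'}(\alpha_p)\ll\alpha_{p'}$. Thus $g(\alpha_p)=\alpha_{p'}+m_p$. Since $f$, $g$ and $\varphi$ commute with $\s$, the claim follows.

Apply Step 2 to $f_1,\dots,f_m$ to obtain $g_1,\dots,g_m$. By induction on the length of $v\in P(t)$,
\[
v(g_1,\dots,g_m)(\varphi\omega)=\varphi\big(v(f_1,\dots,f_m)(\omega)\big).
\]
So $t$ fails in $\m K$ at $\varphi\omega$.
\end{proof}

Fix a basic equation $\nu$, not involving $z$, that holds in $\va{NV}$ but not in $\va{LG}$.

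\begin{theorem}\label{t:holland}
Let $n\ge1$.
\begin{enumerate}
\item Every subvariety $\V$ of $\va{LP}_n$ satisfies
\[
\V=(\V\cap\va{NV}_n)\vee\bigvee\{\va{LP}_d:\va{LP}_d\subseteq\V\}.
\]
\item The map $D\mapsto\va{NV}_n\vee\bigvee_{d\in D}\va{LP}_d$ is an isomorphism from the lattice of downsets of divisors of $n$ onto the interval $[\va{NV}_n,\va{LP}_n]$.
\item The variety $\va{NV}_n\vee\bigvee_{d\mid n,\,d<n}\va{LP}_d$ is the largest proper subvariety of $\va{LP}_n$. It is axiomatized relative to $\va{LP}_n$ by the single equation $\nu^{(n)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We show that the generators given by Lemma~\ref{l:coordinates} belong to the right-hand side. By Holland's theorem, $\V_1\subseteq\va{NV}$ or $\V_1=\va{LP}_1$. Now let $1<k\mid n$ and let $\m K\in\V_k$ be concrete. If $\widetilde{\m K}\notin\va{NV}$, then $\V_k=\va{SG}$ by Lemma~\ref{l:generic}, so $\m M_k(\m K)\in\va{LP}_k\subseteq\V$. Suppose that $\widetilde{\m K}\in\va{NV}$. An element of $\m M_k(\m K)$ has the same global component as its entries. So $a\mapsto\widetilde a$ maps the skeleton of $\m M_k(\m K)$ into $\widetilde{\m K}$. The kernel consists of local automorphisms and is therefore abelian. Hence the skeleton is normal-valued, and $\m M_k(\m K)\in\V\cap\va{NV}_n$.

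(2) The map preserves order. It is onto by (1), since $\va{LP}_d\subseteq\va{LP}_n$ only if $d\mid n$. To see that it reflects order, let $k\mid n$ and $k\notin D$. We claim that $\nu^{(k)}$ holds in the image of $D$ and fails in $\va{LP}_k$.

The equation holds in $\va{NV}_n$, because its joinands $w_i^*$ already have join at least $1$ there. If $k=1$, then $D$ is empty and the claim is clear. If $k>1$, then $k\nmid d$ for all $d\in D$, so $\nu^{(k)}$ holds in these $\va{LP}_d$ by Lemma~\ref{l:translate}(1). On the other hand, $\nu$ fails in some $\m{Aut}(\m J)$, hence in $\m{Aut}(\Omega_J)$. By Lemma~\ref{l:translate}(2), $\nu^{(k)}$ fails in $\m F_k(\Omega_J)$.

(3) By (1), the given variety contains every proper subvariety of $\va{LP}_n$. By the proof of (2), it satisfies $\nu^{(n)}$, while $\va{LP}_n$ does not. Both assertions follow.
\end{proof}

Together with \cite{GS}, part (2) shows that the subvariety lattice of $\va{LP}_n$ begins and ends with the same finite lattice: the ideal below $\vr(\m F_n(\ZZ))$ is isomorphic to the filter above $\va{NV}_n$.

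\section{Totally ordered skeletons}\label{s:chains}

The small varieties are generated by algebras with a totally ordered abelian skeleton. In this section we drop commutativity, and find that the equations of $\ell$-pregroups then capture full universal theories.

A \emph{discretely ordered group} is a totally ordered group $\m K$ with a least strictly positive element $z$, which we treat as a constant. Conjugations preserve the order, so $z$ is central. Acting on itself by left translations, $\m K$ is a concrete stepped $\ell$-group.

The skeleton of $\m M_k(\m K)$ is easy to describe. Let $f$ be in the skeleton. For $0\le q<k$, the element $f_{00}^{-1}f_{0q}$ of $K$ lies between $1$ and $z$, so it equals $1$ or $z$. Hence the local translations of $f$ are all congruent modulo $k$, and
\begin{equation}\label{e:skeleton}
R_k(\m K)=\{\widehat g\s^i:g\in K,\ 0\le i<k\}.
\end{equation}
This group is totally ordered, lexicographically by $(g,i)$.

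\begin{theorem}\label{t:universal}
Let $n>1$, let $\mathcal C$ be a class of discretely ordered groups, and let $\V=\vr(\{\m M_n(\m H):\m H\in\mathcal C\})$.
\begin{enumerate}
\item For a discretely ordered group $\m K$, we have $\m M_n(\m K)\in\V$ iff $\m K$ satisfies every universal sentence true in $\mathcal C$.
\item The equational theory of $\V$ is Turing equivalent to the universal theory of $\mathcal C$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every atomic formula can be written as $1\le u$. In a discretely ordered group, the negation of $1\le u$ is equivalent to $1\le u^{-1}z^{-1}$, and conjunction and disjunction of such formulas are expressed by meet and join. So every universal sentence is effectively equivalent, over all discretely ordered groups, to finitely many basic equations $t$. By Lemma~\ref{l:translate}(2), $\m K\models t$ iff $\m M_n(\m K)\models t^{(n)}$. In the other direction, $\m M_n(\m K)\models\varepsilon$ iff $\m K\models\varepsilon_n$, by Lemma~\ref{l:functor}(2). Both statements follow from these two translations.
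\end{proof}

For $m\ge1$, let $\m H_m$ be $\ZZ^3$ with the lexicographic order, $z=(0,0,1)$, and
\[
(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+mab').
\]
This is a discretely ordered group, nilpotent of class two. The commutator of the two displayed factors is $z^{m(ab'-a'b)}$.

\begin{corollary}\label{c:heis}
Let $n>1$, and let $\mathcal H$ be the variety of $\ell$-groups generated by the reduct of $\m H_1$.
\begin{enumerate}
\item There are $2^{\aleph_0}$ subvarieties $\V$ of $\va{LP}_n$ with $\V\cap\va{LG}=\mathcal H$.
\item One of them, $\vr(\m M_n(\m H_1))$, has an undecidable equational theory, although the equational theory of $\mathcal H$ is decidable.
\end{enumerate}
\end{corollary}

\begin{proof}
The maps $(a,b,c)\mapsto(ma,b,c)$ and $(a,b,c)\mapsto(a,b,mc)$ are embeddings of $\ell$-groups $\m H_m\to\m H_1$ and $\m H_1\to\m H_m$, respectively. So the reduct of each $\m H_m$ generates $\mathcal H$. By \eqref{e:skeleton}, the skeleton of $\m M_n(\m H_m)$ is isomorphic to $\m H_{nm}$. The translation $t\mapsto t^{(1)}$ shows that the $\ell$-groups in a subvariety of $\va{LP}_n$ form the variety generated by the skeletons of its generators. Hence $\V\cap\va{LG}=\mathcal H$ whenever $\V$ is generated by a nonempty set of algebras $\m M_n(\m H_m)$.

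(1) For primes $p$ and $q$, the sentence $\forall x\forall y\,([x,y]\ne z^q)$ holds in $\m H_p$ iff $p\ne q$. By Theorem~\ref{t:universal}(1), distinct nonempty sets $S$ of primes give distinct varieties $\vr(\{\m M_n(\m H_p):p\in S\})$.

(2) We use the well-known encoding of arithmetic in the Heisenberg group; see \cite{DLS}. Suppose that $[x,y]=z$ in $\m H_1$; such pairs exist. Then $x$ and $y$ form a basis of the quotient $\ZZ^2$ by the centre, and the elements commuting with both are the powers of $z$. On these powers, the group operation is addition of exponents. Also, $l=ij$ iff there are $u,v$ with
\[
[u,x]=[v,y]=1,\qquad[u,y]=z^i,\qquad[x,v]=z^j,\qquad[u,v]=z^l.
\]
So the solvability of a Diophantine equation is effectively expressed by an existential sentence about $\m H_1$. By the unsolvability of Hilbert's tenth problem \cite{Ma} and Theorem~\ref{t:universal}(2), $\vr(\m M_n(\m H_1))$ has an undecidable equational theory.

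Finally, a basic equation without $z$ fails in $\m H_1$ iff some assignment makes all its words $w_i$ strictly negative. The first two coordinates of $w_i$ are integral linear forms in the coordinates of the variables, and the third is a polynomial. So the condition is a finite disjunction of systems of rational linear equations and strict polynomial inequalities. If such a system has a real solution, then it has a rational one, since rational points are dense in a rational subspace. The order-preserving automorphisms $(a,b,c)\mapsto(\lambda a,\lambda b,\lambda^2c)$ of the rational Heisenberg group, for $\lambda\in\ZZ^+$, then yield an integral solution of the condition. Solvability over the reals is decidable \cite{Ta}, so the equational theory of $\mathcal H$ is decidable.
\end{proof}

\begin{thebibliography}{00}

\bibitem{DLS} M. Duchin, H. Liang, M. Shapiro. Equations in nilpotent groups. Proc. Amer. Math. Soc. 143 (2015), 4723--4731.

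\bibitem{GG1} N. Galatos, I. Gallardo. Distributive $\ell$-pregroups: generation and decidability. J. Algebra 648 (2024), 9--35.

\bibitem{GG2} N. Galatos, I. Gallardo. Generation and decidability for periodic $\ell$-pregroups. J. Algebra 669 (2025), 301--340.

\bibitem{GJ} N. Galatos, P. Jipsen. Periodic lattice-ordered pregroups are distributive. Algebra Universalis 68 (2012), 145--150.

\bibitem{GJKO} N. Galatos, P. Jipsen, T. Kowalski, H. Ono. Residuated lattices: an algebraic glimpse at substructural logics. Elsevier, Amsterdam, 2007.

\bibitem{GS} N. Galatos, S. Santschi. Axiomatizing small varieties of periodic $\ell$-pregroups. arXiv:2503.18660, 2025.

\bibitem{GS2} N. Galatos, S. Santschi. Proper varieties of distributive $\ell$-pregroups are periodic. arXiv:2610.16775, 2026.

\bibitem{Gl} A. M. W. Glass. Ordered permutation groups. London Math. Soc. Lecture Note Series 55. Cambridge University Press, 1981.

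\bibitem{GHM} A. M. W. Glass, W. C. Holland, S. H. McCleary. The structure of $\ell$-group varieties. Algebra Universalis 10 (1980), 1--20.

\bibitem{Ho63} W. C. Holland. The lattice-ordered group of automorphisms of an ordered set. Michigan Math. J. 10 (1963), 399--408.

\bibitem{Ho76} W. C. Holland. The largest proper variety of lattice ordered groups. Proc. Amer. Math. Soc. 57 (1976), 25--28.

\bibitem{Ma} Yu. V. Matiyasevich. Hilbert's tenth problem. MIT Press, 1993.

\bibitem{McK} R. McKenzie. An algebraic version of categorical equivalence for varieties and more general algebraic categories. In: Logic and algebra (Pontignano, 1994), Marcel Dekker, 1996, 211--243.

\bibitem{Re} I. Reiner. Maximal orders. Academic Press, 1975.

\bibitem{RY} W. Rump, Y. Yang. Hereditary arithmetics. J. Algebra 468 (2016), 214--252.

\bibitem{Ta} A. Tarski. A decision method for elementary algebra and geometry. Second edition. University of California Press, 1951.

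\end{thebibliography}
\end{document}
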